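\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\uF}{\breve{F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\tta}{\tilde{\tau}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Rowmotion on fences with equal segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\uF(a^s)$ be the fence with $s$ segments, each having $a-1$ unshared elements. We find the number and the sizes of its rowmotion orbits for all $a$ and $s$, extending results known for $s\le4$. Elizalde, Plante, Roby, and Sagan conjectured that on these fences antichain cardinality is homometric and that, for odd $s$, ideal cardinality is homomesic. We show that the first statement fails for every $a\ge3$ once $s$ is large. We determine exactly when the second holds: either $a=2$, or $s$ is less than a threshold which is $11$, $13$, or $15$ according to the residue of $a$ modulo $315$.
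\end{abstract}

\section{Introduction}

This paper describes all the orbits of rowmotion on fences whose segments have equal size. Fix integers $a,s\ge2$ and write $[s]=\{1,\ldots,s\}$. The {\em fence} $\uF(a^s)$ is the poset on $x_1,\ldots,x_{as-1}$ with covers
$$
x_1\lhd\cdots\lhd x_a\rhd\cdots\rhd x_{2a}\lhd\cdots,
$$
where the direction changes at each multiple of $a$. Its $s$ maximal chains are its {\em segments}. Each has $a-1$ elements lying on no other segment. The general fence $\uF(\al_1,\ldots,\al_s)$ has $\al_i-1$ such elements on its $i$th segment.

{\em Rowmotion} sends an antichain $A$ to the set of minimal elements not in the lower order ideal generated by $A$. For an orbit $\cO$, let $\chi(\cO)$ be the sum of the cardinalities of its antichains, and let $\chih(\cO)$ be the same sum for the ideals they generate. A statistic is {\em $d$-mesic}, or {\em homomesic}~\cite{PR}, if it has the same average $d$ on every orbit. It is {\em homometric} if its sums over any two orbits of equal size agree.

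Elizalde, Plante, Roby, and Sagan~\cite{EPRS} encoded the orbits of a fence as tilings and introduced homometry. They found the orbits of $\uF(a,b)$, $\uF(a,b,a)$, $\uF(a^4)$, and $\uF(a,1,a,1,a)$, and proposed the following.

\begin{conj}[{\cite[Conjecture 5.4]{EPRS}}]
\label{conj}
Consider rowmotion on $\uF(a^s)$.
\begin{enumerate}
\item[(a)] The statistic $\chi$ is homometric.
\item[(b)] For odd $s$, the statistic $\chih$ is $(as-1)/2$-mesic.
\end{enumerate}
\end{conj}

They proved this for $s\le4$ and checked it by computer for $a+s\le12$. Part (a) also holds for $a=2$, where $\chi$ is homomesic~\cite{CHHM,EPRS}. The tiling model has since been adapted to circular fences~\cite{OR} and to rooted trees~\cite{DKLLSS}. Mertin and Poznanovi\'c~\cite{MP} determined which linear combinations of indicator functions on a fence can be proved homomesic using toggleability statistics. They noted that $\chih$ is not among them, and related part (b) to a conjecture on antichain indicator functions. To our knowledge, both parts have remained open.

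Our main result, Theorem~\ref{orbits}, gives the number of orbits of $\uF(a^s)$, their sizes, and their values of $\chi$, for all $a$ and $s$. It leads to counterexamples to both parts of the conjecture for every $a\ge3$, and to a complete list of the pairs $(a,s)$ for which part (b) is true.

The method is modeled on the $10$-elimination for the box-ball system of Takahashi and Satsuma~\cite{TS}. In the periodic case, that procedure yields the orbit sizes as least common multiples~\cite{YYT,MIT}; see also~\cite{KTT}. Another precedent is the work of Joseph and Roby~\cite{JR}, where toggling independent sets of a path is reduced to rotating compositions. We use no results from these papers.

In Section~\ref{tra} we convert tilings into objects called trajectories. Section~\ref{inf} shows how to build every trajectory from a shorter one, and Section~\ref{orb} deduces the orbit structure. Sections~\ref{ant} and~\ref{ide} treat the two parts of the conjecture. The last section lists some open problems.

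\section{Trajectories}
\label{tra}

We need the following facts from~\cite[Lemmas 2.2, 2.3, and 4.1]{EPRS}. The orbits of $\uF(a^s)$ correspond bijectively to the tilings, up to translation, of an infinite strip with $s$ rows by yellow $1\times1$, black $1\times(a-1)$, and red $2\times1$ tiles obeying two rules. First, apart from red tiles, each row alternates between black and yellow. Second, a red tile covers rows $i$ and $i+1$ of a column exactly when both rows are yellow in the next column ($i$ odd) or in the previous column ($i$ even). Consecutive columns represent consecutive antichains.

Suppose that one period has $b_i$ black tiles in row $i$ and $r_i$ red tiles in rows $i$ and $i+1$, where $r_0=r_s=0$. Then
\begin{equation}
\label{chi}
\#\cO=ab_i+r_{i-1}+r_i,\qquad \chi(\cO)=\sum_i\big((a-1)b_i+r_i\big).
\end{equation}
For odd $s$ we have $\chih(\cO)=\frac{s-1}2\#\cO+\binom a2\sum b_i+(2a-1)\sum r_{2i-1}-\sum r_{2i}$. Eliminating the $b_i$ gives
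\begin{equation}
\label{chih}
\chih(\cO)=\frac{as-1}{2}\,\#\cO+aS,\qquad\text{where } S=\sum_i(-1)^{i-1}r_i.
\end{equation}
Finally, the number of antichains is the coefficient of $x^s$ in $1/(1-ax-x^2)$.

Our recursion involves a second, simpler system, and it is convenient to treat the two together. For $\ka\in\{0,1\}$, let $G_\ka$ be the abelian group generated by $g$ and $\de$ with the relation $a\de=\ka g$. The element $tg+x\de$ has {\em time} $t+\ka x/a$ and {\em color} $x\bmod a$. We identify $G_1$ with $\bbZ$ by setting $\de=1$ and $g=a$.

\begin{definition}
\label{TraDef}
A {\em $\ka$-trajectory} of length $s$ has rows $1,\ldots,s$. Each row is a doubly infinite sequence of {\em ticks}, and each tick has an {\em entry value} and an {\em exit value} in $G_\ka$. A tick of row $i$ with exit value $c$ {\em collides} with a tick of row $i+1$ with entry value $c-\de$, and then we say that {\em gate $i$ fires}. We require the following of every tick in row $i$.
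\begin{enumerate}
\item[(a)] Its exit value is its entry value, plus $\de$ if it collides with a tick of row $i-1$.
\item[(b)] The entry value of the next tick is its exit value plus $g$, plus $\de$ if it collides with a tick of row $i+1$.
\end{enumerate}
\end{definition}

The group $G_\ka$ acts on $\ka$-trajectories by translating all values.

\begin{lem}
\label{tiling}
The antichains of $\uF(a^s)$ are in bijection with the $1$-trajectories of length $s$. Rowmotion orbits correspond to $G_1$-orbits, and red tiles in rows $i$ and $i+1$ correspond to firings of gate $i$.
\end{lem}
\begin{proof}
An antichain amounts to a tiling whose columns are numbered by $\bbZ$. For odd $i$, the second tiling rule is equivalent to saying that a red tile occurs exactly after black tiles of rows $i$ and $i+1$ which end in the same column.

Give each row one tick for each yellow tile, and let $p$ be the column of that tile. In an odd row, the entry value is $p$ and the exit value is the column just before the next black tile. In an even row, the entry value is the column just before the previous black tile and the exit value is $p-a$. Now subtract $i+a\lfloor(i-1)/2\rfloor$ from all values in row $i$. Red tiles then occur exactly at collisions, and conditions (a) and (b) say that consecutive tiles of a row abut. The construction is reversible, and shifting the column numbers translates all values.
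\end{proof}

In a $0$-trajectory, each row has one tick at each time $u\in\bbZ$. These ticks form {\em sweep $u$}. Let $y_j(u)$ and $c_j(u)$ be the entry and exit colors in row $j$. Let $f_j(u)$ be $1$ if gate $j$ fires and $0$ if not, with $f_0=f_s=0$. Then
$$
c_j(u)=y_j(u)+f_{j-1}(u),\quad y_j(u+1)=c_j(u)+f_j(u),\quad f_j(u)=1\iff y_{j+1}(u)=c_j(u)-1.
$$
So the word $y(u+1)$ is computed from $y(u)$ from left to right, by invertible operations. Hence there are $a^s$ such trajectories. The {\em period} is the least $t>0$ for which $y(u+t)$ is obtained from $y(u)$ by adding a constant to all letters.

Let $r_j$ be the number of firings of gate $j$ in a period, and let $W_j$ be the number of sweeps in a period with $f_{j-1}(u)=f_j(u)=1$. A {\em run} is a maximal set of consecutive gates firing in one sweep. Put
$$
\tau_j(u)=\frac12\sum_{i=1}^j|f_i(u)-f_{i-1}(u)|.
$$

\begin{lem}
\label{basic}
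Every $0$-trajectory has the following properties.
\begin{enumerate}
\item[(a)] We have $\tau_j(u)-\tau_{j-1}(u+1)=\frac12|f_j(u)-f_{j-1}(u+1)|$. The number of runs is the same in every sweep.
\item[(b)] Given $\mu:\bbZ\to\bbZ$, there are integers $C_j(u)\equiv c_j(u)\pmod a$ such that
\begin{gather*}
0\le C_{j+1}(u)-C_j(u)\le a-2,\\
C_j(u)-C_j(u-1)=f_j(u-1)+f_{j-1}(u)+a\big(\mu(u)-f_j(u-1)f_{j-1}(u)\big).
\end{gather*}
These {\em heights} are unique up to adding a common multiple of $a$, and $C_{j+1}(u)=C_j(u)$ when $f_j(u)=1$.
\item[(c)] We have $r_{j-1}+r_j=r_1+aW_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f_S=f_j(u)$, $f_N=f_j(u+1)$, $f_W=f_{j-1}(u+1)$, and $f_E=f_{j+1}(u)$. From sweep $u$ to sweep $u+1$, the color $c_j-y_{j+1}$ changes by $f_W-f_E$. So $f_S\ne f_N$ implies $f_W\ne f_E$, while $f_S=f_N=1$ implies $f_W=f_E$.

\medskip

(a) It follows that $|f_E-f_S|+|f_S-f_W|=|f_E-f_N|+|f_N-f_W|$. This gives the formula by induction on $j$. The case $j=s$ says that $\tau_s(u)=\tau_s(u+1)$, and $\tau_s$ counts runs.

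\medskip

(b) The residue $d_j(u)$ of $c_{j+1}(u)-c_j(u)$ is $0$ if $f_j(u)=1$, and is never $a-1$. The two requirements are compatible provided that
$$
d_j(u+1)-d_j(u)=f_E+f_N-f_S-f_W-a(f_Ef_N-f_Sf_W).
$$
The two sides are congruent modulo $a$. If $f_S=f_N=1$, both vanish. If $f_S=f_N=0$, they differ by at most $a-1$. If $f_S\ne f_N$, both lie in $[0,a-2]$ or both lie in $[2-a,0]$. So they are always equal.

\medskip

(c) Summing (a) and the definition of $\tau$ over a period shows that $W_j$ also counts the $u$ with $f_j(u-1)=f_{j-1}(u)=1$. Take $\mu=0$ in (b). In a period, $C_j$ increases by $r_{j-1}+r_j-aW_j$, and this amount does not depend on $j$.
\end{proof}

\section{Inflation}
\label{inf}

Fix $\ka$ and put $D=a-1+\ka$. A {\em datum} consists of
\begin{itemize}
\item a $0$-trajectory $Y$ of length $s'\ge1$ with $n'$ runs, to which $f_j$ and $\tau_j$ will refer;
\item a sequence $\mu$ of nonnegative integers with $\mu(u+s')=\mu(u)$, such that $n=n'+m\ge1$, where $m=\mu(1)+\dots+\mu(s')$;
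\item heights $C_j(u)$ for $Y$ and $\mu$;
\item integers $\eta_1,\ldots,\eta_n$ whose differences $e_l=\eta_{l+1}-\eta_l$ lie in $[0,D-1]$.
\end{itemize}
We set $\eta_0=\eta_1$ and $e_0=e_n=0$. Two data are {\em equivalent} if they are related by a sequence of the following operations and their inverses. The first replaces $(C,\eta)$ by $(C+a,\eta-D-1)$. The second, the {\em shift}, replaces $u$ by $u+1$ in $Y$, $\mu$, and $C$, and replaces $\eta$ by $\eta+D$. From a datum we will build a $\ka$-trajectory of length $s=s'+2n$, called its {\em inflation}.

Regard a run of $Y$ with gates $i,\ldots,i'$ as the interval of rows $[i,i'+1]$. Start with the runs of sweep $u$ and, for each $j\in[s']$, do the following $\mu(u+j)$ times. If $j$ lies in an interval, cut that interval into two which share the endpoint $j$. Otherwise add the interval $[j,j]$. This produces $n$ intervals $[\al_l(u),\be_l(u)]$ with $\be_l(u)\le\al_{l+1}(u)$, and the heights of sweep $u$ are constant on each. With $M_j(u)=\mu(u+1)+\dots+\mu(u+j)$, we have
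\begin{equation}
\label{AB}
\begin{split}
A_j(u)&:=\#\{l\mid \al_l(u)\le j\}=M_j(u)+\tau_j(u)+f_j(u)/2,\\
B_j(u)&:=\#\{l\mid \be_l(u)<j\}=A_{j-1}(u)-f_{j-1}(u).
\end{split}
\end{equation}
Lemma~\ref{basic} (a) gives
\begin{equation}
\label{flow}
A_j(u-1)-B_j(u)=\mu(u)+\max\{f_j(u-1),f_{j-1}(u)\}.
\end{equation}
By this and Lemma~\ref{basic} (b), we may define
\begin{equation}
\label{V}
\begin{split}
V_u(l,j)&=C_j(u-1)-(a-1)f_j(u-1)+a\big(A_j(u-1)-l\big)\\
&=C_j(u)+(a-1)f_{j-1}(u)-a\big(l-B_j(u)\big).
\end{split}
\end{equation}

Let $\al=\al_l(u-1)$ and $\be=\be_l(u)$. Then $j\in[\al,\be]$ exactly when $B_j(u)<l\le A_j(u-1)$, and $\al\le\be+1$ by~\eqref{flow}. We claim that
\begin{equation}
\label{mono}
C_\al(u-1)-a+1\le V_u(l,\al)\le\dots\le V_u(l,\be)\le C_\be(u)-1.
\end{equation}
The outer inequalities are clear from~\eqref{V}. The inner ones follow from its second line, since some interval ends at $j$ whenever $f_{j-1}(u)>f_j(u)$. If $\al=\be+1$, the claim concerns only the two extreme terms. It then follows from Lemma~\ref{basic} (b), on treating $f_\be(u-1)=0$ and $f_\be(u-1)=1$ separately.

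We now consider words with $s'$ letters $y\in G_\ka$, called {\em statics}, and $n$ letters $[\psi]$ with $\psi\in G_\ka$, called {\em movers}. Each kind is numbered from left to right. A mover with $j$ statics on its left is in {\em gap $j$}. For $q\ge0$ we allow three moves:
$$
\begin{array}{lrcl}
\text{\em idle:}& y&\to& y+g,\\
\text{\em step:}& [\psi]\,\psi^q&\to&(\psi+g)^q\,[\psi+\de+g],\\
\text{\em turn:}& \psi\,(\psi-\de)^q\,[\psi]&\to&[\psi+\de]\,(\psi+\de)^q\,\psi.
\end{array}
$$
In a step, the mover {\em crosses} $q$ statics.

A word represents the list of entry values of the next ticks in $s$ rows. A static $y$ with $l$ movers on its left contributes $y-2l\de$. The $l$th mover $[\psi]$ contributes $\psi-(2l-1)\de$ and $\psi-2l\de$. A turn leaves this list unchanged, and an idle is a single tick with no collision. A step replaces $c,(c-\de)^{q+1}$ by $(c+\de+g)^{q+1},c+g$, where $c=\psi-(2l-1)\de$. Thus a step of mover $l$ from gap $j$ to gap $j'$ consists of $q+2$ ticks with exit value $c$, in which gates $j+2l-1,\ldots,j'+2l-1$ fire.

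Put $\ga(l,u,v)=v(\de+g)+(Du+\eta_l)g$. Increasing $l$ by $1$, $u$ by $1$, or $v$ by $a$ adds $e_lg$, $Dg$, or $(D+1)g$, respectively. In particular,
$$
\ga(l,u,v)+\de=\ga(l,u+1,v-a+1).
$$
The inflation is produced in {\em phases}, one for each $u\in\bbZ$. Phase $u$ has two parts.
\begin{enumerate}
\item For $l=n,\ldots,1$, mover $l$ travels from gap $\al_l(u-1)-1$ to gap $\be_l(u)$. It takes one step for each integer $v$ between the extreme terms of~\eqref{mono}, inclusive. At that step it has value $\ga(l,u,v)$ and crosses the statics $j\in[\al_l(u-1),\be_l(u)]$ with $V_u(l,j)=v$.
\item For $l=1,\ldots,n$, mover $l$ makes a turn involving statics $\al_l(u),\ldots,\be_l(u)$.
\end{enumerate}
No mover is ever in the way of another, and each mover leaves a turn with the value it needs for the next phase. Equivalent data give the same moves.

\begin{lem}
\label{idles}
Idles can be inserted so that the statics have the values required by these moves.
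\end{lem}
\begin{proof}
We follow static $j$ through phase $u$, starting from the value $\ga(l,u,V_u(l,j))$ with $l=A_j(u-1)$.

(i) After being crossed by mover $l$, it has value $\ga(l,u,V_u(l,j))+g$. Except in case (ii), we let it idle $D-e_{l-1}$ times, which gives $\ga(l-1,u,V_u(l-1,j))$. So if $f_{j-1}(u)=0$, it finishes the first part of the phase with value $\ga(B_j(u),u,C_j(u))$.

(ii) If $f_{j-1}(u)=1$, then there is a last crossing, by mover $l=B_j(u)+1$ at $v=C_j(u)-1$. This leaves the value $\ga(l,u,C_j(u))-\de$. That is what the turn of mover $l$ requires, since its interval contains both $j-1$ and $j$.

(iii) From the value $\ga(l,u,C_j(u))$, it takes $e_l$ idles to prepare static $j$ to be the first letter in a turn of mover $l+1$. A turn of mover $l$ leaves its last static with value $\ga(l,u,C_j(u))$. Any other static $j$ in that turn has $f_j(u)=1$ and $A_j(u)=l$. It is left with value $\ga(l,u+1,V_{u+1}(l,j))$ and is crossed by the first step after the turn.

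(iv) If $f_j(u)=0$, then static $j$ finishes the phase with value $\ga(l,u,C_j(u))$, where $l=A_j(u)$. Now $D$ idles give $\ga(l,u+1,V_{u+1}(l,j))$.
\end{proof}

Every row receives a tick in every phase, so the rows are doubly infinite.

\begin{lem}
\label{valid}
The inflation of a datum is a $\ka$-trajectory.
\end{lem}
\begin{proof}
We must show that the only collisions are those inside steps. Fix a gate $i$. A {\em stretch} is the set of ticks in rows $i$ and $i+1$ lying strictly between two consecutive steps which fire gate $i$. If no step fires it, all these ticks form one infinite stretch. Time increases along each row, so an unwanted collision would involve two ticks of one stretch.

Consider the gates inside a turn. By (ii) and (iii), all but the first have just fired, and all but the last are about to fire, with no ticks in between. Hence the numbers $l$ and $j$ of movers and statics to the left of gate $i$ are the same at all ticks of a nonempty stretch. Such a stretch, if finite, occupies phases $u_0,\ldots,u_1$. It begins in one of two ways and ends in one of two ways, and we define numbers $H_u$ and $H'_u$ accordingly.
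$$
\begin{array}{ll|l}
\text{(B1)}&\text{mover $l+1$ crosses static $j$}& H_{u_0-1}=H'_{u_0-1}=V_{u_0}(l,j)\\
\text{(B2)}&\text{turn of mover $l$, with $\be_l(u_0-1)=j+1$}& H_{u_0-1}+a-2=H'_{u_0-1}=C_{j+1}(u_0-1)\\
\text{(E1)}&\text{mover $l$ crosses static $j+1$}& H_{u_1}=H'_{u_1}=V_{u_1}(l,j+1)\\
\text{(E2)}&\text{turn of mover $l+1$, with $\al_{l+1}(u_1)=j$}& H_{u_1}=H'_{u_1}-a+2=C_j(u_1)
\end{array}
$$
For $u_0\le u<u_1$, and for all $u$ if the stretch is infinite, we have $\be_l(u)\le j<\al_{l+1}(u)$. So $f_j(u)=0$ and $l=A_j(u)=B_{j+1}(u)$, and we put
$$
H_u=C_j(u)=V_{u+1}(l,j),\qquad H'_u=C_{j+1}(u)=V_u(l,j+1).
$$
In every case $0\le H'_u-H_u\le a-2$.

In phase $u$, the steps of mover $l$ which end in gap $j$ are those with $H_{u-1}\le v<H_u$. The steps of mover $l+1$ which start in gap $j$ are those with $H'_{u-1}\le v+a-1<H'_u$. There are two exceptions: (B2) adds $v=H_{u_0-1}-1$ to the first list, and (E2) adds $v+a-1=H'_{u_1}$ to the second. If mover $l$ does not visit gap $j$ in phase $u$, then $l=B_j(u)$ and $f_{j-1}(u)=0$, so $H_{u-1}=H_u$ by~\eqref{V}. If mover $l+1$ does not, then $l=A_{j+1}(u-1)$ and $f_{j+1}(u-1)=0$, so $H'_{u-1}=H'_u$. All other ticks of the stretch are idles.

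Add $2l\de$ to all values, and put $L_u(t)=t+1-Du-\eta_l$ and $\ep=D-1-e_l$. A step on the first list has exit value
$$
\ga(l,u,v)+\de=tg+L_u(t)\de,\qquad\text{where } L_u(t)=v+1.
$$
A step on the second list has, in row $i+1$, entry value
$$
\ga(l+1,u,v)-\de=tg+(L_u(t)+\ep)\de,\qquad\text{where } L_u(t)+\ep=v+a-1.
$$
An idle only adds $g$. So the exit values in row $i$ have the form $tg+X(t)\de$, and the entry values in row $i+1$ have the form $tg+X'(t)\de$, where
\begin{align*}
X(t)&=\max\big\{H_{u_0-1},\ \max_u\min\{L_u(t),H_u\}\big\},\\
X'(t)&=\max\big\{H'_{u_0-1},\ \max_u\min\{L_u(t)+\ep,H'_u\}\big\}.
\end{align*}
Here $u$ ranges over the phases of the stretch, and the first terms are omitted if it is infinite. Both functions are nondecreasing on $\bbZ$. Since $0\le\ep\le a-2+\ka$, comparing term by term gives
\begin{equation}
\label{sandwich}
X(t)\le X'(t)\le X(t+\ka)+a-2.
\end{equation}
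A collision would mean that $X'(t')-X(t)+1=aw$ and $t=t'+\ka w$ for some integers $t,t',w$. The first inequality in~\eqref{sandwich} rules out $w\le0$, and the second rules out $w\ge1$.
\end{proof}

\begin{lem}
\label{inj}
Data with the same inflation are equivalent.
\end{lem}
\begin{proof}
The steps can be recognized in the trajectory as the groups of ticks joined by collisions. The next step of the same mover contains the next tick in the second-to-last row of the given step. A turn intervenes exactly when that next step misses the last row. The movers can be numbered because $\min_u(\be_l(u)+2l-1)$ increases with $l$. So the trajectory determines all steps and turns, together with their values and the statics involved. It remains to recover the labels $(u,v)$ of the steps and the numbers $\eta_l$. The labels of one step of a mover determine those of all its steps. Using the equivalence, we may assume that the two data agree for mover $1$.

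Every static takes part in some turn. This is clear if $m>0$. If $m=0$, then $Y$ has a firing, and we must check that each of its rows has one. Otherwise a row with no collisions is adjacent to a row with infinitely many, all on its far side. The colors of the second row then advance one unit at a time, which forces a collision with the first.

Suppose that the data agree for mover $l$. First assume that some static $j$ takes part in turns of both $l$ and $l+1$. The number of movers on its left changes by one at each crossing or turn. So at some point a turn of mover $l$ in phase $u$ is followed, with only idles of static $j$ in between, by a turn of mover $l+1$ in phase $u'$. By the proof of Lemma~\ref{idles}, there are $D(u'-u)+e_l$ such idles, and $C_j(u')=C_j(u)$. Since $0\le e_l<D$, this determines $e_l$ and the labels for mover $l+1$.

Otherwise there is a $j$ with $\max_u\be_l(u)=j$ and $\min_u\al_{l+1}(u)=j+1$. Gate $j+2l$ then has an infinite stretch containing steps of both movers. The function $X$ is determined by the labels for mover $l$. The trajectory determines $X'$ up to replacing it by $X'(t+\ka w)+aw$, and~\eqref{sandwich} allows only one choice. At a step of mover $l+1$ we can now read off $v=X'(t)-a+1$ and $Du+e_l=t-v-\eta_l+\ka$. Again this determines $e_l$ and the labels.

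By induction, the data have the same $\eta$, the same intervals, and the same heights at all turns. The intervals determine $f$ and $\mu$. Lemma~\ref{basic} (b) then determines all the heights, and hence $Y$.
\end{proof}

There are two more families of trajectories. A {\em quiet} trajectory has no collisions. It is given by a color for each row, subject to one forbidden difference between adjacent rows, so there are $a(a-1)^{s-1}$ of them. A {\em bound} trajectory has length $s=2n$ and comes from a word $[\psi_1]\cdots[\psi_n]$ in which every mover takes steps forever. Only the classes of the $\psi_l$ modulo $g+\de$ matter, and $G_\ka/\langle g+\de\rangle$ is cyclic of order $D+1$. Unwanted collisions occur only if $\psi_{l+1}\equiv\psi_l+\de$ for some $l$. So there are $(D+1)D^{n-1}$ bound trajectories.

\begin{thm}
\label{bij}
Every $\ka$-trajectory is quiet, or bound, or the inflation of a datum which is unique up to equivalence.
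\end{thm}
\begin{proof}
The three families are disjoint, since only inflations have turns. So it suffices to show that together they have generating function $1/\Delta$, where $\Delta=1-ax-\ka x^2$ and $x$ marks length.

Fix $Y$, $\mu$, and $e$. Up to the first operation on data, the choices of $(C,\eta_1)$ are indexed by $(1+\ka/a)C_1(0)+\eta_1$, which ranges over a coset of $\bbZ$. The shift increases this number by
$$
D+(D+1)\big(\mu(1)+f_1(0)/a\big).
$$
So the number of classes of data is the sum of this quantity over all triples $(Y,\mu,e)$. There are $D^{n-1}$ choices for $e$, and allowing $n=0$ in the sum counts each quiet trajectory once. Put $z=Dx^2$ and $\xi=x/(1-z)$. Summing over $\mu$ and $e$, and adding the bound trajectories and the empty one, we get
\begin{equation}
\label{gf}
\frac{1+x^2}{1-z}+\sum_Y\xi^{s'}z^{n'}\left(\frac{1+x^2}{1-z}+\frac{(D+1)f_1(0)}{aD}\right).
\end{equation}

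To choose sweep $0$ of $Y$, we have $a$ options for the first color. After that there is one option at each gate which fires and there are $a-1$ at each gate which does not. Hence $\sum_Y\xi^{s'}z^{n'}=a\xi P_0$, and the terms with $f_1(0)=1$ sum to $a\xi^2zP_1$, where
$$
P_0=1+(a-1)\xi P_0+\xi zP_1,\qquad P_1=1+(a-1)\xi P_0+\xi P_1.
$$
The solution is $P_1=(1-z)/\Delta$ and $P_0=(1-x)P_1$. So~\eqref{gf} equals
$$
\frac{(1+x^2)\big(1-(D+1)x^2\big)+(D+1)x^4}{(1-z)\Delta}=\frac1\Delta.\qedhere
$$
\end{proof}

\section{Orbits}
\label{orb}

Let $\la$ be a nonempty partition with $|\la|\le s/2$ and largest part $h$. Let $m_j$ be the number of parts equal to $j$, let $n_j$ be the number of parts which are at least $j$, and put
$$
s_j=s-2(n_1+\dots+n_j).
$$
A {\em type} of {\em shape} $\la$ is a choice, for each $j\in[h]$ with $s_j>0$, of a necklace $\mu^{(j)}$ of $s_j$ nonnegative integers with sum $m_j$. Let $\pi_j$ be the least period of $\mu^{(j)}$. Starting from $t_h=1$ and $r^{(h)}=0$, define for $j=h,\ldots,1$
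\begin{equation}
\label{rec}
u_j=\lcm(t_j,\pi_j),\qquad r^{(j-1)}=u_j\left(\frac{r^{(j)}}{t_j}+\frac{am_j}{s_j}\right),\qquad t_{j-1}=(a-1)u_j+r^{(j-1)}.
\end{equation}
If $s_h=0$, the case $j=h$ is replaced by $u_h=0$ and $r^{(h-1)}=t_{h-1}=1$.

\begin{thm}
\label{orbits}
Rowmotion on $\uF(a^s)$ has $(a-1)^{s-1}$ orbits with no red tiles. They have $\#\cO=a$ and $\chi(\cO)=(a-1)s$. The remaining orbits can be classified by type so that the following hold.
\begin{enumerate}
\item[(a)] The number of orbits of a given type is
$$
a^{n_1-1}\,(a-1)^{\max\{s_h-1,0\}}\prod_{j=2}^h(a-1)^{n_j-1}\prod_{j\in[h],\ s_j>0}\gcd(t_j,\pi_j).
$$
\item[(b)] Each of them has size $\#\cO=(a+1)t_0+u_1$.
\item[(c)] Each of them has $\chi(\cO)=(as-n_1)\,t_0$.
\end{enumerate}
\end{thm}
\begin{proof}
For either value of $\ka$, the quiet trajectories form $(a-1)^{s-1}$ orbits under $G_\ka$, with stabilizer $\langle g\rangle$. The bound ones form $D^{n-1}$ orbits, with stabilizer $\langle g+\de\rangle$. This proves the first assertion and supplies the initial values for~\eqref{rec}.

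Translating an inflation by $g$ adds $1$ to $\eta$. Translating it by $\de$ adds $1$ to the heights and to the colors of $Y$, and subtracts $1$ from $\eta$. So, by Theorem~\ref{bij}, the $G_\ka$-orbits of inflations correspond to the cycles of the shift on triples $(Y,\mu,e)$, where $Y$ is taken up to adding a constant color.

Fix a $G_0$-orbit of trajectories $Y$, having period $t'$ and $r'$ firings of gate $1$ per period. Fix also a necklace $\mu$ of least period $\pi$. These give $D^{n-1}\gcd(t',\pi)$ cycles, each of length $U=\lcm(t',\pi)$. In $U$ phases all heights increase by
$$
r=U(r'/t'+am/s'),
$$
so the stabilizer of the inflation is generated by $r(g+\de)+DUg$. Gate $1$ of the inflation fires $C_1(u)-C_1(u-1)$ times in phase $u$, and therefore $r$ times in all.

If $\ka=0$, it follows that the inflation has period $t=(a-1)U+r$. Each mover takes one step per sweep, so there are $n=n'+m$ runs. If $\ka=1$, the orbit has size
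\begin{equation}
\label{size}
a^2U+(a+1)r=(a+1)t+U.
\end{equation}
Now apply Theorem~\ref{bij} once with $\ka=1$, and then repeatedly with $\ka=0$ until a quiet or bound trajectory is reached. The successive sequences $\mu$ define the type, and (a) and (b) follow.

For (c), note that the gates fired during $U$ phases depend only on $Y$ and $\mu$. So $\cO$ has the same numbers $r_i$ as the $0$-trajectory built from $Y$ and $\mu$ with $e=0$. We call this the {\em companion} of $\cO$. A bound orbit has a bound companion. Let $R=\sum r_i$. Counting the firings of the companion by runs gives $R=nt+\sum W_i$, while Lemma~\ref{basic} (c) gives $2R=sr+a\sum W_i$. Hence $(a-2)R=ant-sr$. By~\eqref{size} we have $(a-1)\#\cO+r=a^2t$. So~\eqref{chi} yields
$$
a\chi(\cO)=(a-1)s\,\#\cO-(a-2)R=a^2st-ant.\qedhere
$$
\end{proof}

For $s=4$, the shapes $(1,1)$, $(2)$, and $(1)$ give $a$, $1$, and $a-1$ orbits of sizes $a+1$, $a^2+a+1$, and $3a^2+a$. This agrees with~\cite[Theorem 4.5]{EPRS}. For $s=5$, the orbits are as follows.
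$$
\begin{array}{c|cccc}
\text{shape}&\emptyset&(1)&(1,1)&(2)\\
\hline
\text{number}&(a-1)^4&(a-1)^2&a&1\\
\#\cO&a&4a^2+a&3a^2+2a&2a^3+a\\
\chi(\cO)&5a-5&(5a-1)(4a-3)&(5a-2)(3a-1)&(5a-1)(2a^2-2a+1)
\end{array}
$$
In $\uF(4^8)$, the shape $(3,1)$ gives $r_1=5$, $\#\cO=89$, and $\chi(\cO)=510$. These are the values for the non-palindromic orbit found by computer in~\cite[Section 5]{EPRS}.

\section{Antichain cardinality}
\label{ant}

We can now say what survives of Conjecture~\ref{conj} (a).

\begin{thm}
\label{antthm}
Consider rowmotion on $\uF(a^s)$.
\begin{enumerate}
\item[(a)] The average of $\chi$ on an orbit depends only on its shape.
\item[(b)] If $a\ge3$, then $\chi$ is not homometric for any even $s\ge2a(a-1)+2$, nor for any odd $s\ge(4a-7)(a^2-a-1)+2$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By~\eqref{rec}, the ratios $r^{(j)}/t_j$ and $u_j/t_{j-1}$ depend only on the shape. Now apply Theorem~\ref{orbits}.

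\medskip

(b) We compare two orbits, both having $\mu^{(1)}=(m_1,0,\ldots,0)$ with $m_1\ge1$. The first, $\cO$, has shape $(1^n)$, where $s=k+2n$ and $k\ge1$. It has $u_1=k$ and $t_0=t:=(a-1)k+an$, so
$$
\#\cO=\binom{a+1}{2}s+\binom a2k.
$$
The second, $\tilde\cO$, has largest part $2$. For even $s$, take $m_2=\binom a2$ and $s_2=0$. Then $u_1=s_1=a(a-1)$ and $r^{(0)}=s_1+am_1$. By~\eqref{size}, the sizes agree when $k=2$.

For odd $s$, take $s_2=a^2-a-1$ and let $\mu^{(2)}$ be constant with value $a-2$. Then $t_1=s_2$, $u_1=s_1=(2a-3)s_2$, and $r^{(0)}=a(a-2)(2a-3)+am_1$. By~\eqref{size}, the sizes agree when
$$
k=s_1-2(a+1)(a-2)^2=a^2+a-5.
$$
In both cases $k<s_1$ and $k\equiv s\pmod 2$, and the bound on $s$ says that $\tilde\cO$ has $m_1\ge1$.

Let $\tilde n$ and $\tilde t$ be the values of $n_1$ and $t_0$ for $\tilde\cO$. Equality of the sizes gives $(a+1)(t-\tilde t)=s_1-k=2(n-\tilde n)>0$. Therefore
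$$
\chi(\cO)-\chi(\tilde\cO)=(t-\tilde t)\big(as-\tilde n-(a+1)t/2\big).
$$
This is negative, because $(a+1)t/2\ge(a+1)k+2an>as$.
\end{proof}

For example, $\uF(3^{14})$ has orbits of size $90$ with shapes $(1^6)$ and $(2,2,2,1)$. Their values of $\chi$ are $792$ and $798$.

\section{Ideal cardinality}
\label{ide}

This section settles Conjecture~\ref{conj} (b) for all $a$ and $s$. For $a\ge3$, define
$$
s_0(a)=\begin{cases}
11&\text{if $a\equiv2\pmod5$ or $a\equiv3\pmod7$,}\\
13&\text{if not, but $3\mid a$, or $a\equiv5,8\pmod9$, or $a\equiv\pm2\pmod7$,}\\
15&\text{otherwise.}
\end{cases}
$$

\begin{thm}
\label{idethm}
Let $s$ be odd and consider rowmotion on $\uF(a^s)$.
\begin{enumerate}
\item[(a)] If $a=2$, or if $a\ge3$ and $s<s_0(a)$, then $\chih$ is $(as-1)/2$-mesic.
\item[(b)] If $a\ge3$ and $s\ge s_0(a)$, then $\chih$ is not even homometric.
\end{enumerate}
\end{thm}

The proof rests on a criterion involving roots of unity. Let $Y$ be a $0$-trajectory with odd length $s'$, period $t'$, and $n'$ runs. Its {\em weight} is $s'+2n'$. For $\ze\ne1$ with $\ze^{s'}=\ze^{t'}=1$, define
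$$
E(\ze)=\sum_{u\bmod t'}\ \sum_{i=1}^{s'}(-1)^i\Big(f_i(u)f_{i-1}(u+1)\,\ze^{u+i}-f_{i-1}(u)f_i(u)\,\ze^u\Big).
$$
Call $Y$ {\em resonant} if $E(\ze)\ne0$ for some such $\ze$.

\begin{lem}
\label{crit}
Let $s$ be odd. If no resonant trajectory has weight less than $s$, then $\chih$ is $(as-1)/2$-mesic on $\uF(a^s)$. Otherwise it is not homometric.
\end{lem}
\begin{proof}
By~\eqref{chih}, we need to compute $S$, and we may do so on the companion. For a $0$-trajectory of odd length $s$ with $n$ runs, put $\tta_i=\tau_i-n/2$, $\bar s=(s+1)/2$, and
$$
Q=\sum_u\sum_{i=1}^{s-1}(-1)^i\tta_i(u)^2,
$$
where $u$ ranges over a period. Since $\sum_{i=1}^s(-1)^i(i-\bar s)=0$, Lemma~\ref{basic} (c) gives
\begin{equation}
\label{SW}
S=\sum_{i=1}^s(-1)^i(i-\bar s)(r_{i-1}+r_i)=a\sum_{i=1}^s(-1)^i(i-\bar s)W_i.
\end{equation}
Also $\sum_u(\tau_i-\tau_{i-1})=(r_{i-1}+r_i)/2-W_i$, so summation by parts gives
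\begin{equation}
\label{mean}
\sum_u\sum_{i=1}^{s-1}(-1)^i\Big(i-\frac s2\Big)\tta_i(u)=\Big(\frac14-\frac1{2a}\Big)S.
\end{equation}

Now let the trajectory be the inflation of a datum, and sum over $U$ phases. Write $S'$ and $Q'$ for the corresponding sums over $U$ sweeps of $Y$, and $\tta'$ for its function $\tta$. Put
$$
Z=\sum_u\sum_{l=1}^n\ \sum_{j=\al_l(u)}^{\be_l(u)}(-1)^j(2l-1-n),\qquad
\Xi=\sum_u\sum_{j=1}^{s'-1}(-1)^j\Big(M_j(u)-\frac m2\Big)\tta'_j(u).
$$
We claim that
\begin{equation}
\label{three}
S=-(a-1)S'-aZ,\qquad Q=\frac Z2+\frac S4,\qquad Z=2Q'-\frac{S'}2+4\,\Xi.
\end{equation}

The number $W_i$ counts the crossings of a static $j$ by a mover $l$ with $j+2l-1=i$. These correspond to the triples $(u,l,j)$ in $Z$. In~\eqref{SW}, write $i-\bar s=(j-\bar s')+(2l-1-n)$. Static $j$ lies in $\mu(u+j)+f_{j-1}(u)+f_j(u)-f_{j-1}(u)f_j(u)$ intervals. The terms in $\mu$ cancel, since their sum over $u$ is independent of $j$. Applying~\eqref{SW} to $Y$ now gives the first identity.

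Ticks of one sweep in adjacent rows either collide or lie in one stretch, so the $l$th run of a sweep is a step of mover $l$. If this run has gates $i,\ldots,i'$, then summation by parts shows that it contributes
$$
\frac{(2l-1-n)\big((-1)^i-(-1)^{i'}\big)}{4}-\frac{(-1)^i+(-1)^{i'}}{8}
$$
to $Q$. Here $((-1)^i-(-1)^{i'})/2$ is the sum of $(-1)^j$ over the statics crossed. This proves the second identity.

The sum of $2l-1-n$ over the intervals containing $j$ is $(A_j-n/2)^2-(B_j-n/2)^2$. So by~\eqref{AB},
$$
Z=\sum_u\sum_{j=1}^{s'-1}(-1)^j\Big(2\big(M_j-m/2+\tta'_j\big)^2+f_j/2\Big).
$$
Since $M_j(u)+M_{s'-j}(u+j)=m$ and $s'$ is odd, the terms $(M_j-m/2)^2$ cancel in pairs. This proves the third identity.

Next write $\mu(u)=\sum\hat\mu(\ze)\ze^u$, summed over $\ze^{s'}=1$. Then
$$
M_j(u)=\frac{mj}{s'}+\sum_{\ze\ne1}\hat\mu(\ze)\,\ze^{u+1}\,\frac{\ze^j-1}{\ze-1}.
$$
Move along a sweep, or along a diagonal on which $u+j$ is constant. By Lemma~\ref{basic} (a), the increment of $\tta'$ from gate $i-1$ to gate $i$ is $(f_{i-1}+f_i)/2-f_{i-1}f_i$. So on either kind of line,
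$$
\sum_{j=1}^{s'-1}(-1)^j\tta'_j=\frac{n'}2-\frac12\sum_i(-1)^if_{i-1}f_i.
$$
Together with~\eqref{mean}, this gives
\begin{equation}
\label{Xi}
\Xi=\frac m{s'}\Big(\frac14-\frac1{2a}\Big)S'-\frac U{2t'}\sum_{\ze\ne1,\ \ze^{s'}=\ze^{t'}=1}\hat\mu(\ze)\,\frac{\ze}{\ze-1}\,E(\ze).
\end{equation}

Suppose that no resonant trajectory has weight less than $s$. We show by induction that $S=Q=0$ for all $0$-trajectories of odd length at most $s$. This is clear for quiet ones, and bound ones have even length. For an inflation we have $S'=Q'=0$, and either $m=0$ or $Y$ has weight less than $s$. So $\Xi=0$, and~\eqref{three} completes the induction.

Conversely, let $Y$ be resonant of weight $s-2m$ with $m\ge1$. For each residue $w$ modulo $s'$, let $\mu(u)$ be $m$ when $u\equiv w$ and $0$ otherwise. The resulting rowmotion orbits all have the same size. Since $\hat\mu(\ze)=m\ze^{-w}/s'$, equation~\eqref{Xi} shows that $\Xi$ is not constant in $w$. By~\eqref{three}, neither is $S$.
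\end{proof}

A $0$-trajectory has a shape $\la$, defined as in Section~\ref{orb}. We call $k=s'-2|\la|$ its {\em core}. Its weight is $k+2|\la|+2n'$, where $n'$ is the number of parts of $\la$. Quiet trajectories are not resonant. So to find the resonant ones of weight at most $11$, we need only consider
$$
(1);\quad (2)\text{ with }k\le5;\quad (3)\text{ with }k\le3;\quad (4)\text{ with }k=1;\quad (1,1)\text{ with }k\le3;\quad (2,1)\text{ with }k=1.
$$

\begin{lem}
\label{one}
Let $a\ge3$. A resonant trajectory of shape $(h)$, core $k$, and weight at most $11$ exists exactly in the following cases.
\begin{enumerate}
\item[(a)] $(h,k)=(2,3)$ and $a\equiv3\pmod7$. The weight is $9$.
\item[(b)] $(h,k)=(3,3)$, and either $3\mid a$ or $a\equiv5,8\pmod9$. The weight is $11$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $h=1$, and list the firings in order as pairs (gate, sweep). Consecutive pairs differ by a {\em right move} $(1,0)$, a {\em left move} $(-1,1)$, or a {\em stay} $(0,1)$. The underlying quiet trajectory is given by arbitrary height differences $d_1,\ldots,d_{k-1}\in[0,a-2]$. By the construction in Section~\ref{inf}, this path goes from gate $1$ to gate $k+1$ and back. It has $a-1$ stays at each end. At gate $j+1$, for $j\in[k-1]$, it has $d_j$ stays going right and $a-2-d_j$ stays going left.

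An $x\times y$ {\em rectangle} at gate $i$ and sweep $p$ consists of the firings $(i+x'-y',p+y')$ with $0\le x'<x$ and $0\le y'<y$. The path is a chain of rectangles joined by stays. Inflating such a chain with $\ka=0$ and $\mu=0$ changes an $x\times y$ rectangle at gate $i$ into an $(x+1)\times(y+1)$ rectangle at gate $i+1$, followed by $a-2$ single firings. Indeed, a phase has one step if it lies between two sweeps of one rectangle, and $a$ steps otherwise.

So for general $h$, each firing of gate $j$ on the path becomes an $h\times h$ square at gate $j+h-1$. Squares joined by a right or left move keep their relative position and overlap. A stay becomes a fixed pattern lasting $c$ sweeps, made of the $h\times h$ square and then smaller squares at the same gate. Putting $w=1+c(a-2)$, the period is $t'=ca+kw$.

Let $\langle y\rangle=1-\ze+\dots+(-\ze)^{y-1}$, and let $\ep_y$ be $1$ for even $y$ and $0$ for odd $y$. An $x\times y$ rectangle at $(i,p)$ contributes $(-1)^i\ze^p(\ep_x\langle y\rangle+\ep_y\langle x\rangle\ze^i)$ to $E(\ze)$. By removing one column or row of a rectangle at a time, we can distribute $E(\ze)$ over the path. A right move, a left move, and a stay leaving the square at $(i,p)$ receive $(-1)^i\ze^p$ times
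$$
\langle h\rangle+\ep_h\ze^i,\qquad \ep_h+\langle h\rangle\ze^i,\qquad K(1+\ze^i),
$$
respectively, where $K$ does not depend on $i$ or $p$. For $h=3$, the $2\times2$ squares in a stay start $a+1+ay$ sweeps after the $3\times3$ square, for $0\le y\le a-3$. So we have
$$
\begin{array}{c|ccc}
h&1&2&3\\
\hline
c&1&a&a^2-a+1\\
K&0&1-\ze&(1-\ze)\ze^{a+1}\sum_{y=0}^{a-3}\ze^{ay}
\end{array}
$$

In every case below, $K=0$ or $\ze^c\ne1$. Put $K'=0$ or $K'=K/(\ze^c-1)$, accordingly. The $j$th right move occurs in sweep $p_j=c(d_1+\dots+d_{j-1})$. The left move which undoes it starts in sweep $p_j+c(a-1)+(k-j)w$. Summing the geometric series over consecutive stays, we obtain $E(\ze)=\sum_{j=1}^k(-1)^{j+h-1}\ze^{p_j}\Theta_j$, where
$$
\Theta_j=\big(2K'+\langle h\rangle\big)\big(1-\xi_j\ze^{j+h}\big)+\big((1+\ze)K'+\ep_h\big)\big(\ze^{j+h-1}-\xi_j\big),\qquad \xi_j=\ze^{-c-jw}.
$$

If $k=1$, then $t'=2c(a-1)+1$ and $s'=2h+1$. Since $\ze$ has odd order, $\xi_1=\ze^{c(a-1)}=\ze^h$, and so $\Theta_1=0$. If $h\le3$ and $\ze^{a-2}=1$, then $\xi_j=\ze^{-h-j}$ and $(1+\ze)K'+\ep_h=0$, so every $\Theta_j$ vanishes.

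Now assume that $k\ge3$ and $\ze^{a-2}\ne1$. Modulo $s'=k+2h$, the number $-t'$ is congruent to
$$
a-2,\qquad (a-2)(3a-2),\qquad (a-2)(5a^2-7a+3)
$$
for $h=1,2,3$. This excludes $h=1$ and $(h,k)=(2,5)$. For $(2,3)$ and $(3,3)$, it leaves only the values of $a$ in (a) and (b). For these we can choose $\ze$ as follows.
\begin{itemize}
\item In (a), take $\ze$ of order $7$. Then $\xi_1=1$ and $(1+\ze+\ze^2)\Theta_1=\ze^6+\ze^4-\ze^2-1$.
\item In (b) with $3\mid a$, take $\ze$ of order $3$. Then $\xi_1=1$, $K'=-(a-2)\ze$, and $\Theta_1=-2(a-1)\ze(1-\ze)$.
\item In (b) with $a\equiv5,8\pmod9$, take $\ze$ of order $9$. Then $\xi_1=\ze^{-4}$, $K'\ne0$, and $\Theta_1=(1+\ze)K'(\ze^3-\ze^{-4})$.
\end{itemize}
In each case $\ze^{t'}=1$, $\ze^c\ne1$, and $\Theta_1\ne0$. Changing $d_1$ from $0$ to $1$ multiplies all terms of $E(\ze)$ except the first by $\ze^c$. So one of these two choices is resonant.
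\end{proof}

\begin{lem}
\label{two}
Let $a\ge3$ and let $k$ be odd.
\begin{enumerate}
\item[(a)] A resonant trajectory of shape $(1,1)$ and core $k$ exists if and only if $\gcd(k+4,a-2)>1$. The weight is $k+8$.
\item[(b)] One of shape $(2,1)$ and core $1$ exists if and only if $a\equiv\pm2\pmod7$. The weight is $11$.
\item[(c)] One of shape $(2,1)$ and core $3$ exists if $a\equiv1\pmod3$. The weight is $13$.
\end{enumerate}
\end{lem}
\begin{proof}
Here $Y$ is an inflation, with two movers, of a trajectory $Y''$ of length $s''$ and period $t''$. In this proof $\mu$, $C$, and $f$ refer to that datum. Each crossing of a static $j$ by mover $1$, say in sweep $p$, is undone by a later turn of mover $1$. If this turn ends phase $u$, then the next step is in sweep $p^*=C_j(u)+(a-1)u+\eta_1$. So the contribution of mover $1$ to $E(\ze)$ is
$$
E_1=\sum(-1)^j\big(\ze^p-\ze^{p^*+j}\big),
$$
summed over these crossings. Changing $e_1$ from $0$ to $1$ preserves $t'$ and $E_1$, and multiplies the contribution of mover $2$ by $\ze$. So it suffices to find $E_1\ne0$. By~\eqref{V}, the phase containing the crossing contributes $1$ to $p^*-p$ if $f_{j-1}(u)=1$, and $a$ otherwise. Each later phase up to the turn contributes $a-1$.

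\medskip

(a) Since $k$ is odd, $\mu$ has least period $k$. So $t'=k(a-1)+2a\equiv-2(a-2)\pmod{k+4}$, and the condition is necessary. Conversely, take $\mu=(2,0,\ldots,0)$ and all height differences zero. Then mover $1$ crosses all statics in one sweep $p$, and $p^*-p=a+(k-j)(a-1)$. If $\ze^{k+4}=\ze^{a-2}=1$, this gives $E_1=-\ze^p(1-\ze^{-2})\ne0$.

\medskip

In the other two parts, $Y''$ is a path as in Lemma~\ref{one}, with $s''=k+2$ and $t''=k(a-1)+a$. Each of its gates fires $a$ times per period. Let $[\al,\be]$ be its run in sweep $u$, and let $i=i(u)\in[s'']$ satisfy $\mu(u+i)=1$. The interval of mover $1$ is $[\min\{i,\al\},\min\{i,\be\}]$. There are $\gcd(t'',s'')$ ways to align $\mu$ with $Y''$. Taken together, their periods contain each pair $(u\bmod t'',i)$ once. Also
$$
\gcd(t'',s'')\,t'=s''\big((a-1)t''+a\big)+at''.
$$

\medskip

(b) Here $s'=7$, $s''=3$, and the last expression is $8a^2-7a+3$. It is divisible by $7$ exactly when $a\equiv\pm2\pmod7$. In that case
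$$
E_1\equiv(1-\ze)\sum(-1)^j(p^*-p+j)\pmod{(1-\ze)^2}.
$$
So it suffices to show that this sum, taken over all alignments, is prime to $7$. The runs of $Y''$ are $[1,3]$ once, then $[2,3]$ and $[1,2]$ for $a-1$ sweeps each. The phases which contribute for static $j$ are those with $\min\{i,\be\}\ge j$. By~\eqref{flow}, they are distributed as follows.
$$
\begin{array}{c|ccc}
&\text{crossing, }f_{j-1}(u)=1&\text{crossing, }f_{j-1}(u)=0&\text{no crossing}\\
\text{contribution}&1+j&a+j&a-1\\
\hline
j=1&0&4a-1&2a-2\\
j=2&2a&2a-2&0\\
j=3&a&0&0
\end{array}
$$
The alternating sum is $-4a^2+5a-5$, which is prime to $7$ when $a\equiv\pm2$.

\medskip

(c) Here $s'=9$, $s''=5$, and $3\mid t'$. Take $\ze$ of order $3$. Then $p^*-p\equiv1\pmod3$, so
$$
E_1=\sum_j(-1)^j(\ze^{-1}-\ze^j)\,\sigma_j,
$$
where $\sigma_j$ is the sum of $\ze^{p^*}$ over the turns of mover $1$ involving $j$. Only $j=1,3,4$ matter.

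Let $C^0$ be the heights of $Y''$ for the zero sequence. Up to a constant, $C_j(u)=C^0_j(u)+a(u+i)/5$. So we can choose $\eta_1$ for each alignment to make $p^*\equiv C^0_j(u)+2u+2i\pmod3$. We now sum over all alignments.

The turn involves $j$ if $j=i<\al$, or if $j\in[\al,\be]$ and $i\ge j$. For $j\le4$, the sweeps with $j<\al$ form a block of $(4-j)(a-1)$ consecutive sweeps on which $C_j^0$ is constant. These contribute zero. On the runs, the height $C^0$ increases by $1$ or $2-a$ per sweep. So there $C^0_j(u)+2u$ is constant modulo $3$, and we may take it to be $0$. Thus $\sigma_j$ is $\sum_{i=j}^5\ze^{2i}$ times the number of runs containing $j$. This gives $\sigma_1=-a$, $\sigma_3=0$, and $\sigma_4=1-2a$. The total of $E_1$ is therefore $(a-1)(\ze-\ze^2)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{idethm}]
If $a=2$, each sweep of a $0$-trajectory rotates the word $y(u)$, and $f_i(u)=1$ exactly when $y_1(u)\ne y_1(u+i)$. Since $y_1(u+s)=y_1(u)$, we get $f_i(u)=f_{s-i}(u+i)$. Hence $r_i=r_{s-i}$ for every orbit, and $S=0$ when $s$ is odd.

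Let $a\ge3$. By Lemmas~\ref{one} and~\ref{two}, no resonant trajectory has weight less than $9$. One of weight $9$ exists exactly when $a\equiv2\pmod5$ or $a\equiv3\pmod7$. One of weight $11$ exists exactly when $3\mid a$, or $a\equiv5,8\pmod9$, or $a\equiv\pm2\pmod7$. If $3\nmid a$, there is one of weight $13$, by Lemma~\ref{two} (a) with $k=5$ or by Lemma~\ref{two} (c). So the least weight is $s_0(a)-2$, and Lemma~\ref{crit} finishes the proof.
\end{proof}

The smallest fence for which the homomesy fails is $\uF(3^{11})$. For instance, the antichain $\{x_1,x_{14},x_{18},x_{24},x_{30}\}$ lies in an orbit of shape $(3,1)$ and size $237$. Its red tile sequence is
$$
12,\ 18,\ 21,\ 21,\ 27,\ 24,\ 18,\ 24,\ 15,\ 12.
$$
So $S=-6$ and $\chih(\cO)=3774$, whereas the conjectured value is $16\cdot237=3792$.

\section{Open problems}

Theorem~\ref{antthm} leaves only finitely many $s$ undecided for each $a$. Theorem~\ref{orbits} reduces each of these cases to a finite computation with~\eqref{rec}, but we do not have a closed description of the pairs $(a,s)$ for which $\chi$ is homometric. All our counterexamples have $s$ growing with $a$.

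\begin{question}
For fixed $s$, is $\chi$ homometric on $\uF(a^s)$ for all sufficiently large $a$?
\end{question}

It is asked in~\cite[Question 5.1]{EPRS} when the tile sequences of all orbits are palindromic. The proof of Theorem~\ref{idethm} shows that they are for $\uF(2^s)$, whatever the parity of $s$. By~\eqref{chih}, they are not when $a\ge3$ and $s\ge s_0(a)$ is odd. We have not classified the remaining cases.

Finally, Definition~\ref{TraDef} uses the same element $g$ in every row, so our method does not apply directly when the segments have different sizes.

\begin{question}
Is there an analogue of Theorem~\ref{bij} for $\uF(a,b,a,b,\ldots)$, or for arbitrary fences?
\end{question}

\end{document}
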